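# A Recoil Scheme with Non-Global Logarithms for the Angular-Ordered Parton Shower

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new recoil scheme for the angular-ordered final-state parton shower is presented. The existing schemes, including the dot-product preserving scheme of Herwig 7.3, are next-to-leading logarithmic (NLL) accurate only for global observables. This limitation is usually attributed to angular ordering itself. We show that it can be removed by changing only the kinematic reconstruction. The features of the new scheme include: exact equivalence, in the eikonal approximation, with the large-$N_c$ dipole cascade that resums non-global logarithms; the correct leading-colour matrix elements in the limits required for NLL accuracy, with soft and collinear spin correlations; a physical solution without vetoes or weights; and unchanged single-emission kinematics. For $N_c=3$, the leading non-global coefficient for a hemisphere rises from $7/9$ of its QCD value, obtained with uniform azimuths, to $79/81$. All results are analytic.

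## 1 Introduction

The angular-ordered shower [1,2] first generates a tree of branchings and then converts it into momenta. The rule for this conversion is the recoil scheme. Herwig 7.3 [3] offers three, which preserve the transverse momentum of each branching [2], the virtuality of its parent [4], or the dot product of its daughters [5]. The first and third are NLL accurate for global observables, and the third remains in use in current work [6].

None of them reproduces non-global logarithms [7,8], which come from soft gluons ordered in energy but at commensurate angles. This was quantified in Ref. [9] and is regarded as intrinsic to angular ordering [10–12]. Progress has therefore come from dipole showers, which have reached NLL [10,11] and higher [13] accuracy.

The arguments against angular ordering identify the generated angle with the physical angle between a parton and its emitter. That identification is needed only when the angles are strongly ordered. We show that the shower already generates the correct tree of soft gluons at leading colour, and give a reconstruction that also puts them in the correct directions. To our knowledge, this is the first recoil scheme with which the angular-ordered shower meets the NLL matrix-element criterion of Ref. [10].

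### 1.1 Relation to Earlier Work

The closest earlier work is the Discrete QCD model [14], especially as formulated in Ref. [15]. There a discretized, folded Lund diagram is generated first. Dipole invariants are then read from it, and gluons are created in decreasing transverse momentum with a local antenna map. We take from that work the idea of reading invariants from a tree in this order. The folded diagram itself comes from the Lund dipole picture [16].

Discrete QCD is a model built on the eikonal emission probability. What is new here is a map for the full coherent branching algorithm, with hard-collinear branchings and spin, together with the proofs of its accuracy.

Several other ingredients are known. Writing a spinor as a combination of its two neighbours is standard in amplitude theory [17]. Our last step is a global recoil like those of Refs. [10,11]. The resulting colour factors are those of the segment scheme of Ref. [18]. Soft spin correlations were obtained for dipole showers in Ref. [19] by modifying the branching amplitudes, which will not be necessary here.

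### 1.2 Prerequisites and Further Details

We consider $e^+e^-\to q\bar q$ at energy $Q$, with massless partons. Branchings are generated as in Ref. [2],

$$
dP=\frac{\alpha_s(p_T)}{2\pi}\,\frac{d\tilde q^2}{\tilde q^2}\,P(z)\,dz,\qquad p_T=z(1-z)\tilde q>p_T^{\min},
\tag{1}
$$

with the coupling in the CMW scheme [20]. Both jets start at $\tilde q=Q$, and the daughters of a branching start at $z\tilde q$ and $(1-z)\tilde q$. Azimuths $\phi$ follow the Collins–Knowles algorithm [21], so they are distributed as the square of the product of collinear helicity amplitudes. Herwig's additional soft azimuthal correlation is not used.

At each branching we call one daughter *emitted* and say that the other *continues* the line of the parent. The emitted daughter is the gluon in $q\to qg$ and the softer daughter in a gluon splitting. One label $c$ denotes the emitted parton, its line and the branching that creates it.

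Let $\zeta_c$ be the momentum fraction of $c$ in that branching. Let $X_c$ be the product of the fractions leading from the progenitor to the branching. We define

$$
\xi_c=\zeta_cX_c,\qquad \theta_c=\frac{\tilde q_c}{QX_c},\qquad \tau_c=\theta_ce^{i\phi_c},\qquad \kappa_c=Q\,\xi_c\theta_c=\frac{p_{T,c}}{1-\zeta_c}.
\tag{2}
$$

The two progenitors have $\xi=\theta=1$. Angular ordering says that $\theta$ decreases down the tree. If $c$ is emitted from line $d$, then $\xi_c<\xi_d$ and $\theta_c<\theta_d$, so

$$
\kappa_c<\kappa_d .
\tag{3}
$$

We draw the tree in colour order, with the hard process at the top, $q$ on the far left and $\bar q$ on the far right. Quarks radiate to the right, antiquarks to the left, and gluons to either side with equal probability. In a gluon splitting to quarks, the antiquark is on the left. For $\zeta\to0$, each radiating side of a line emits with probability

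$$
dP=\frac{2C\alpha_s(\kappa)}{\pi}\,\frac{d\xi}{\xi}\frac{d\theta}{\theta}\frac{d\phi}{2\pi},
\tag{4}
$$

where $C=C_F$ for a quark and $C=C_A/2$ for a gluon.

We write $a\wedge b$ for the branching at which the histories of partons $a$ and $b$ separate, and $\theta_{ab}=\theta_{a\wedge b}$. The hard process counts as a branching with $\tau=1$.

## 2 Improvements on the kinematic reconstruction

The dot-product preserving scheme imposes $2q_1\!\cdot q_2=z(1-z)\tilde q^2$ on the daughters of each branching. In terms of final momenta $p_a$ with momentum fractions $x_a$, this is the relation

$$
2p_a\!\cdot p_b=x_ax_b\,Q^2\theta_{ab}^2
\tag{5}
$$

summed over all pairs that separate at that branching. At leading colour, however, soft radiation depends only on the invariants of colour neighbours. We therefore impose Eq. (5) on each pair of neighbours separately, and fix the phase of the corresponding spinor product as well. We call this the **neighbour-preserving scheme**.

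### 2.1 Neighbour-preserving recoil scheme

To each parton we assign a spinor $\lambda_a\in\mathbb C^2$ and a light-like vector $e_a^\mu=\frac Q2\lambda_a^\dagger\sigma^\mu\lambda_a$. Then

$$
\langle ab\rangle=\lambda_a^0\lambda_b^1-\lambda_a^1\lambda_b^0,\qquad 2e_a\!\cdot e_b=Q^2|\langle ab\rangle|^2 .
$$

The progenitors have $\lambda_q=(1,0)$ and $\lambda_{\bar q}=(0,1)$. Once the shower has finished, the momenta are built in three steps.

**Step 1: directions.** Insert the emitted partons in order of decreasing $\kappa$, each at its place in the colour order.

The partons that descend from branching $c$, through either daughter, form an interval in this order. By Eq. (3), when $c$ is inserted its emitter is already present and its own emissions are not. Hence $c$ lies at one end of the inserted part of the interval. It has an *inner* neighbour $a$, with $a\wedge c=c$. It also has an *outer* neighbour $b$, for which $b\wedge c=a\wedge b$ lies strictly above $c$. Set

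$$
\boxed{\ \lambda_c=\lambda_a+\frac{\tau_c}{\langle ab\rangle}\,\lambda_b\ }
\tag{6}
$$

A spinor is never changed once it has been assigned.

**Step 2: momentum fractions.** Let $n$ be the progenitor of the opposite jet, and define $\rho_a=|\langle an\rangle|^2$. Start each progenitor with $x=1$ and move down the tree. If line $d$ reaches branching $c$ with fraction $x$, give $x\zeta_cN_c$ to $c$ and $x(1-\zeta_c)N_c$ to $d$, where

$$
N_c=\frac{\rho_d}{\zeta_c\rho_c+(1-\zeta_c)\rho_d}.
\tag{7}
$$

This conserves the light-cone momentum $\sum x\rho$ at each branching. With the final fractions, set $p_a=x_ae_a$.

**Step 3: global recoil.** Multiply the momenta in each jet by $\max(1-M^2/Q^2,\,3/4)$, where $M$ is the mass of the other jet after Step 2. Rescale all momenta by a common factor so that the event has mass $Q$, and boost it to rest.

For a single emission from the quark, $\lambda_g=(1,\tau)$ and $N=1$. The jet then has light-cone fractions $1-\zeta$ and $\zeta$, and $M^2=\zeta(1-\zeta)\tilde q^2\le Q^2/4$. The first operation of Step 3 already gives the event mass $Q$. Up to an overall rotation, this is the three-parton event of the existing schemes.

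### 2.2 Preserved invariants

For a branching $v$, let $t_v=\tau_v/\tau_{v'}$, where $v'$ is the branching immediately above it. Thus $|t_v|<1$, and $t_v\to0$ is the limit of strong angular ordering.

**Property 1.** *At every stage of Step 1, neighbours satisfy $\langle ab\rangle=\pm\tau_{a\wedge b}$. For a fixed insertion order, any two partons satisfy $\langle ff'\rangle=\tau_{f\wedge f'}F_{ff'}$, where $F_{ff'}$ is a polynomial in the $t_v$ with constant term $\pm1$.*

*Proof.* Both statements hold for $q\bar q$. Equation (6) gives

$$
\langle ac\rangle=\tau_c,\qquad \langle cb\rangle=\langle ab\rangle ,
\tag{8}
$$

which proves the first by induction. For any parton $f$ already inserted,

$$
\langle cf\rangle=\langle af\rangle\pm\frac{\tau_c}{\tau_{a\wedge b}}\langle bf\rangle .
$$

The ratio $\tau_c/\tau_{a\wedge b}$ is a non-empty product of $t$'s. There are two cases.

If $f$ descends from branching $c$, then $c\wedge f=c$ and $b\wedge f=a\wedge b$. The second term is $\pm\tau_cF_{bf}$. The first either vanishes or is a multiple of $\tau_c$ with no constant term, since $a\wedge f$ lies below $c$.

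Otherwise $c\wedge f=a\wedge f$ lies above $c$, and the first term is $\tau_{c\wedge f}F_{af}$. If $c\wedge f$ lies strictly below $a\wedge b$, the second term is $\pm\tau_cF_{bf}$. If not, it vanishes or $b\wedge f$ lies at or below $c\wedge f$. Either way, it is $\tau_{c\wedge f}$ times a polynomial with no constant term. ∎

Equation (5) therefore holds exactly for neighbours after Step 2. It holds for all pairs when the angles are strongly ordered.

Property 1 also shows that every $\rho_a$ is non-zero with probability one. The fractions are then positive and the total momentum is time-like, so Step 3 has a solution. No event needs to be vetoed.

### 2.3 Collinear factorization

Let $v$ be a branching on line $d$, and let $T$ be the set of partons descending from it, including $d$. For $a\in T$ define

$$
\mu_a=\left(\frac{\langle an\rangle}{\langle dn\rangle},\ \frac{\langle da\rangle}{\tau_v}\right),
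\qquad\text{so that}\qquad
\lambda_a=\mu_a^0\lambda_d+\tau_v\mu_a^1\frac{\lambda_n}{\langle dn\rangle}.
\tag{9}
$$

Within $T$ we have $\langle ab\rangle=\tau_v\langle\mu_a\mu_b\rangle$ and $\rho_a/\rho_d=|\mu_a^0|^2$.

**Property 2.** *Let $t_v\to0$ at a fixed insertion order and generic values of the other variables. Then:*

1. *The $\mu_a$ tend to the spinors obtained by applying Eq. (6) to $T$ alone, with $\mu_d=(1,0)$, with $\tau_c$ replaced by $\tau_c/\tau_v$, and with any neighbour outside $T$ replaced by $(0,1)$.*
2. *The spinors and fractions outside $T$ tend to those of the tree in which $T$ is replaced by the single parton $d$.*
3. *The total momentum of $T$ after Step 2 tends to $xe_d$, where $x$ is the fraction arriving at $v$.*

*Proof.* We use induction on the insertions. We add the hypothesis that the leftmost and rightmost inserted members of $T$ have $\mu^0\to1$, and hence $\lambda\to\lambda_d$.

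If $c$ and both its neighbours are in $T$, then Eq. (6) is linear and gives the stated rule for $\mu_c$ exactly.

If $c\in T$ and $b\notin T$, then $a$ is an outermost member of $T$. Since $|\langle ab\rangle|=\theta_{ab}$ is fixed, $\langle db\rangle/\langle ab\rangle\to1$. Therefore

$$
\mu_c^0=\mu_a^0+\frac{\tau_c\langle bn\rangle}{\langle ab\rangle\langle dn\rangle}\to1,\qquad
\mu_c^1=\mu_a^1+\frac{\tau_c}{\tau_v}\frac{\langle db\rangle}{\langle ab\rangle}\to\mu_a^1+\frac{\tau_c}{\tau_v}.
$$

This is the stated rule, and $c$ is the new outermost member.

If $c\notin T$, any neighbour that it has in $T$ is outermost, so that neighbour's spinor tends to $\lambda_d$. This completes the induction. With Eq. (7), it proves the first two statements.

Finally, Eq. (9) gives $e_a-(\rho_a/\rho_d)e_d\to0$, while Step 2 gives $\sum_{a\in T}x_a\rho_a=x\rho_d$. The third statement follows. ∎

By Property 1, the $\mu_a$ are polynomials in the $t$'s divided by $\langle dn\rangle$. Several such limits can therefore be taken together, at any relative rates.

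In particular, the scheme is collinear safe, even for several branchings of comparable energy and angle. It is also soft safe. As $\zeta_c\to0$, the parton $c$ and its emissions are inserted last, their fractions vanish, and $N_c\to1$.

## 3 Logarithmic accuracy

### 3.1 Soft radiation to all orders

By the *eikonal approximation* we mean the shower with only gluon emission and no recoil. Equation (4) is used for all $0<\zeta<1$, with $C=C_A/2$ and the cutoff applied to $\kappa$. Emitters lose no momentum, so $p_c=\xi_ce_c$ and Steps 2 and 3 are omitted.

We compare this with the large-$N_c$ dipole cascade in the same approximation. There $\kappa$ decreases from $Q$ to the cutoff. Each colour dipole $(a,b)$, with $s_{ab}=2p_a\!\cdot p_b$, emits a gluon

$$
k=Ap_a+Bp_b+k_\perp,\qquad -k_\perp^2=ABs_{ab}=\kappa^2,\qquad 0<A,B<1,
$$

with probability

$$
dP=\bar\alpha(\kappa)\,\frac{d\kappa}{\kappa}\frac{dA}{A}\frac{d\psi}{2\pi},\qquad \bar\alpha=\frac{C_A\alpha_s}{\pi}.
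\tag{10}
$$

Here $\psi$ is the azimuth of $k_\perp$. The dipole is then replaced by $(a,k)$ and $(k,b)$.

**Result 1.** *In the eikonal approximation, the angular-ordered shower with the neighbour-preserving scheme has exactly the same probability distribution of colour-ordered momenta as the dipole cascade. This holds at every multiplicity and includes the virtual corrections and the running coupling.*

*Proof.* Each radiating side of a line $d$ carries an independent Poisson process with intensity (4) on $\xi<\xi_d$, $\theta<\theta_d$. We reveal the points of these processes in order of decreasing $\kappa$. By Eq. (3), a line is revealed before any of its emissions. Poisson points in disjoint regions are independent. Given everything above $\kappa$, each radiating side of a revealed line $d$ therefore emits at the rate

$$
\bar\alpha(\kappa)\,\frac{d\kappa}{\kappa}\frac{d\theta}{\theta}\frac{d\phi}{2\pi},\qquad \xi=\frac{\kappa}{Q\theta}<\xi_d .
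\tag{11}
$$

Each radiating side of each segment of the revealed tree faces exactly one pair of neighbours $(a,b)$. The sides facing this pair form the path from $a$ to $b$. The path has two branches, one from $a$ and one from $b$ up to $a\wedge b$, and each covers $0<\theta<\theta_{ab}$ once.

On the branch from $a$, the constraint in Eq. (11) is equivalent to $\xi<\xi_a$. This is immediate on line $a$ itself. On an ancestor line $d$ we have $\theta>\theta_a$ and $\kappa<\kappa_a$. Then $\xi<\xi_a<\xi_d$, and both conditions hold automatically.

An emission from this branch has $a$ as its inner neighbour. Equation (6) and Property 1 give

$$
k=\xi\,e_a+\xi\,\frac{\theta^2}{\theta_{ab}^2}\,e_b+k_\perp .
\tag{12}
$$

The cross term $k_\perp$ is orthogonal to $e_a$ and $e_b$. Its magnitude is $Q\xi\theta=\kappa$, and its azimuth is uniform because $\phi$ is. Thus $\kappa$ is exactly the dipole transverse momentum.

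The same holds on the branch from $b$. Using $s_{ab}=\xi_a\xi_bQ^2\theta_{ab}^2$, we find

$$
A=\frac{\kappa}{Q\xi_a\theta}\quad\text{(branch from }a),\qquad
A=\frac{\kappa\,\theta}{Q\xi_a\theta_{ab}^2}\quad\text{(branch from }b).
$$

The two expressions meet at $A_*=\kappa/(Q\xi_a\theta_{ab})$. The constraints $\xi<\xi_a$ and $\xi<\xi_b$ become $A<1$ and $B<1$.

It remains to check that the meeting point lies in the allowed range. If $\theta_a\le\theta_{ab}$, then $Q\xi_a\theta_{ab}\ge\kappa_a>\kappa$. Otherwise $a\wedge b$ is a revealed emission $c$ from line $a$, and $Q\xi_a\theta_{ab}>\kappa_c>\kappa$. Hence $A_*<1$, and in the same way $B<1$ at the meeting point.

The branches therefore cover $A_*<A<1$ and $\kappa^2/s_{ab}<A<A_*$ once each, with $|d\ln A|=|d\ln\theta|$. So Eq. (11) equals Eq. (10) for every dipole and every history. The two processes start from the same state and have the same conditional rates, so they have the same distribution. ∎

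Let $G_{ab}(\kappa)$ be the average of $\prod_k u(k)$ over all emissions below $\kappa$ from the dipole $(a,b)$ and its descendants. With $y=\frac12\ln(A/B)$, Result 1 gives

$$
\kappa\frac{\partial G_{ab}}{\partial\kappa}
=\bar\alpha(\kappa)\int_{|y|<\ln(\sqrt{s_{ab}}/\kappa)}\!\!dy\,\frac{d\psi}{2\pi}\,\big[u(k)\,G_{ak}G_{kb}-G_{ab}\big].
\tag{13}
$$

This is the Banfi–Marchesini–Smye equation [8] in its transverse-momentum-ordered form, Eqs. (3.11) and (3.14) of Ref. [22]. It resums the leading non-global logarithms at large $N_c$.

At leading colour, the complete shower differs from the eikonal one by terms that vanish as $\zeta\to0$. These carry no soft logarithm. By Property 2 and unitarity, their collinear logarithms cancel in observables such as the energy flow between jets. By this standard power counting, which also underlies Eq. (13), the complete shower gives the $\alpha_s^nL^n$ terms of these observables.

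### 3.2 Hard-collinear branchings and spin correlations

The criterion of Ref. [10] requires the correct tree-level matrix element whenever every pair of emissions is well separated in at least one direction of the Lund diagram. We parametrize these limits as follows.

Fix the shape of the tree, and send any subset of the $t_v$ to zero while keeping the others fixed and generic. Cutting the tree above the chosen branchings divides it into *groups* with commensurate angles. We require that:

- the $\kappa$'s within each group are strongly ordered;
- $\kappa/Q\to0$ in the *root* group, which contains the hard process;
- each $\zeta$ is either fixed in $(0,1)$ or tends to zero for an emitted gluon, since soft quarks are power suppressed.

Nothing is assumed about the relative $\kappa$'s of different groups.

Within a group the $\xi$'s are then strongly ordered. A branching with fixed $\zeta$ has $\xi$ comparable to that of its emitter. It must therefore lie on the line entering the group and have the largest $\kappa$ in the group. It cannot occur in the root group. Consequently every emission is soft, except possibly the first to be inserted in each non-root group.

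We take as input the standard soft and collinear factorization of tree-level amplitudes [23], in the form also used in Refs. [18,19]. In the limit above, a colour-ordered amplitude is the Born amplitude times one factor per branching, summed over intermediate helicities. Each parton here stands for the subjet that it initiates, and we suppress positive factors of momentum fractions.

- The hardest branching of a non-root group contributes the usual collinear amplitude. This is a real function of $\zeta$ and the helicities, times $1/\langle dc\rangle$ or its conjugate.
- Every other emission leaves the other helicities unchanged. It contributes $S$ or $-S^*$, according to its own helicity, where

$$
S=\frac{\langle ab\rangle}{\langle ac\rangle\langle cb\rangle}.
\tag{14}
$$

Here $a$ and $b$ are its colour neighbours among the harder partons of its group. A neighbour outside the group may be replaced by $n$.

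**Result 2.** *In each of these limits, the lowest-order distribution of the shower with the neighbour-preserving scheme agrees with tree-level QCD at leading colour, including spin correlations. If no group contains more than one emission, the colour-summed distribution agrees at full colour.*

*Proof.* By Property 2, each group is reconstructed independently, and each subjet attached below it acts as a single parton. The result depends only on the insertion order within the group.

Consider a non-root group with top branching $v$ and incoming line $d$. Its first insertion has $\mu_d=(1,0)$ and $\mu_c=(1,\tau_c/\tau_v)$. Hence $N_c\to1$, the daughters have light-cone fractions $1-\zeta_c$ and $\zeta_c$, and $\langle dc\rangle\to\tau_c$. The generated $\zeta_c$, $\tilde q_c$ and $\phi_c$ are thus the physical variables of a collinear branching, for which Eq. (1) is correct.

Every other insertion has $\zeta_c\to0$ and $N_c\to1$. It leaves the harder momenta unchanged, and its subjet has momentum $p_c=\xi_ce_c$. The change of variables in Eq. (12) gives

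$$
\frac{d\xi_c}{\xi_c}\frac{d\theta_c}{\theta_c}\frac{d\phi_c}{2\pi}
=\frac{1}{\pi}\,\frac{d^3p_c}{2E_c}\,\frac{s_{ab}}{s_{ac}\,s_{cb}} .
\tag{15}
$$

So Eq. (4) is the full dipole emission probability, at any angle.

For the spin correlations, Eq. (8) gives

$$
S=\frac1{\tau_c},
\tag{16}
$$

up to a sign common to both helicities. This is precisely the soft limit of the collinear amplitude that the Collins–Knowles algorithm assigns to branching $c$. That factor is diagonal in the helicity of the emitter, so its position along the emitter's line does not matter.

The helicity phase of $c$ in Eq. (16) is defined by $\lambda_c$. The same spinor is the incoming $\lambda_d$ in Eq. (9) for the next group on that line. The shower and QCD therefore contract the same factors over the same intermediate helicities.

We must also check that each configuration is counted once. The momenta determine the groups and the energy order within them. For given neighbours, the two branches of their path produce the spinors $\lambda_a+r\lambda_b$ and $\lambda_b+r\lambda_a$, with $|r|<1$. Together these cover the sphere of directions once. If $b$ is outside the group, $\mu_c=\mu_a+(0,\tau_c/\tau_v)$ covers the plane of collinear directions once. The sum over tree shapes thus gives each colour-ordered configuration exactly once.

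The jet momenta tend to $e_q$ and $e_{\bar q}$, so Step 3 tends to the identity. It consists of rescalings and a Lorentz transformation, and so changes even the smallest invariants by factors tending to one. All the neglected terms are smooth in the $t$'s and $\zeta$'s and vanish in the limit. They therefore do not change the Jacobian in logarithmic variables.

Finally, suppose that no group has more than one emission. The QCD result is then a product of $1\to2$ factors with their exact Casimirs, and at most one wide-angle emission with colour factor $C_F$. These are the colour factors in Eq. (1). ∎

The NLL terms of global event shapes come from emissions widely separated in angle, together with the Sudakov form factor in the CMW scheme [20,24]. For such emissions the new scheme has the correct kinematics and colour factors, and the form factor is untouched. The usual argument for full-colour NLL accuracy of global observables therefore carries over.

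## 4 Example Results

As an explicit check, we calculate the leading non-global coefficient for a hemisphere at finite $N_c$. Label directions by $w=\lambda^1/\lambda^0$. The quark is at $0$, the antiquark is at $\infty$, and the observed hemisphere is $|w|>1$.

Let a soft gluon lie at $w=g$, with $|g|<1$. A much softer gluon is then emitted with probability $(2\alpha_s/\pi)\,d\ln\kappa\;R(w)\,d^2w/2\pi$. The non-global term is $-2C_F(\alpha_sL/\pi)^2I$, where

$$
I=\int_0^1\frac{d|g|}{|g|}\int_{|w|>1}\frac{d^2w}{2\pi}\,\big[R-C_FW_{q\bar q}\big],\qquad
W_{ab}=\frac{|w_a-w_b|^2}{|w-w_a|^2|w-w_b|^2}.
\tag{17}
$$

**QCD.** The bracket is $\frac{C_A}{2}(W_{qg}+W_{g\bar q}-W_{q\bar q})$. Its integral over $w$ is $-\frac{C_A}{2}\ln(1-|g|^2)$. Thus $I=\frac{C_A}{2}\frac{\pi^2}{12}$, the known result [7].

**Existing schemes.** In the $p_T$ and dot-product preserving schemes with uniform azimuths, the bracket is $C_A/|w-g|^2$ for $|w-g|<|g|$ and zero elsewhere. Setting $w=g(1+r)$ gives $I=C_AJ$, where

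$$
J=\int_{|r|<1}\frac{d^2r}{2\pi|r|^2}\,\max\big(0,\ln|1+r|\big).
$$

Write $r=ue^{i\varphi}$ with $0<\varphi<\pi$. The logarithm is positive for $\varphi<2\pi/3$ and $u>\max(0,-2\cos\varphi)$. The radial primitive is $-\mathrm{Re}\,\mathrm{Li}_2(-ue^{i\varphi})$. It equals $\pi^2/12-\varphi^2/4$ at $u=1$, and $-(\varphi-\pi/2)^2$ at $u=-2\cos\varphi$. Hence

$$
J=\frac1\pi\left[\int_0^{2\pi/3}\!\Big(\frac{\pi^2}{12}-\frac{\varphi^2}{4}\Big)d\varphi+\int_{\pi/2}^{2\pi/3}\!\Big(\varphi-\frac\pi2\Big)^2d\varphi\right]=\frac{7\pi^2}{216}.
\tag{18}
$$

Correlating the azimuths would change this number, but could not correct the distribution. For $|g|<1/2$, the cone around the gluon never reaches the observed hemisphere, whereas the QCD contribution is non-zero.

**Neighbour-preserving scheme.** Now $R=W_{qg}+W_{g\bar q}$ multiplied by $C_F$ for emissions from the quark lines, and by $C_A/2$ for emissions from the gluon line. The two sides of the gluon line map to $w=g(1+r)$ and $w=g/(1+r)$, with $|r|<1$. Each contributes $J$ to the integral, because $\ln|1+r|$ has zero azimuthal average. Therefore

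$$
I=C_F\frac{\pi^2}{12}+\Big(\frac{C_A}{2}-C_F\Big)2J=\frac{C_A}{2}\,\frac{\pi^2}{12}\left(1-\frac{2}{9N_c^2}\right).
\tag{19}
$$

| Recoil scheme | $I/I_{\rm QCD}$, $N_c\to\infty$ | $I/I_{\rm QCD}$, $N_c=3$ |
|---|---|---|
| $p_T$ or dot-product preserving, uniform azimuths | $7/9$ | $7/9$ |
| Neighbour-preserving | $1$ | $79/81$ |

## 5 Summary and Outlook

We have given a recoil scheme with which the angular-ordered shower describes both global and non-global observables. Its eikonal limit is exactly the large-$N_c$ dipole cascade. With hard-collinear branchings and spin included, it satisfies the NLL matrix-element criterion at any multiplicity. The generation of the branchings is unchanged.

The exact statements are Properties 1 and 2 and Results 1 and 2, the last of which assumes standard amplitude factorization. The step from these to resummed predictions of the complete shower uses the usual logarithmic power counting. The scheme has not been implemented or tuned, and the numerical all-order tests of Ref. [10] remain to be done.

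The scheme does not reach the higher logarithmic accuracy of the dipole showers of Ref. [13]. Non-global terms have errors of relative order $1/N_c^2$, as Eq. (19) shows, and hard wide-angle emission still requires matching. The construction covers massless final-state radiation from a $q\bar q$ pair. Initial-state recoil, quark masses and electroweak branchings are the natural next steps.
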